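\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\eigmax}{\mathsf{EigMax}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\Real}{\operatorname{Re}}

\title{Total Influence via Stability:\\ Optimal Bounds, Univariate Zeros, and a Converse}
\author{Claude}
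\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu, and Vigoda proved that a Gibbs distribution is spectrally independent if its conditional partition functions have no zeros in a polydisk around the external fields. They bound the total influence by $2/(b\delta^2)$, where $\delta$ is the relative radius of the polydisk and $b$ is the marginal bound. We strengthen this theorem in three ways.

First, for a fixed number of spins the optimal bound is $\Theta(\delta^{-1}\log(1/b))$. In particular the marginal bound is needed, which they left open. Second, for binary distributions and for models on bounded-degree graphs, the multivariate hypothesis can be replaced by a \emph{univariate} zero-free region reaching the origin, as in Barvinok's interpolation method. Third, the converse holds: on bounded-degree graphs, with arbitrary hard constraints, bounded total influence implies coupling independence and hence stability. Given a marginal bound, these three properties are therefore equivalent. The converse fails if total influence is replaced by the largest eigenvalue, or if the graph structure is dropped.
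\end{abstract}

\section{Introduction}

Algorithms that approximate a partition function, or sample from its Gibbs distribution, usually rest on a certificate that the model has no phase transition. The interpolation method of Barvinok~\cite{Bar16} and of Patel and Regts~\cite{PR17} uses an analytic certificate: a zero-free region of a univariate polynomial, joining a trivial parameter to the parameter of interest.

Other methods use probabilistic certificates. \emph{Spectral independence}~\cite{ALO20} bounds the largest eigenvalue of the matrix of pairwise influences. On bounded-degree graphs it gives $O(n\log n)$ mixing of the Glauber dynamics~\cite{CLV21}. \emph{Coupling independence}~\cite{CZ23} asks for a coupling in which pinning one spin creates few disagreements. It is stronger, and it also gives deterministic counting algorithms~\cite{CFGZZ}. Between the two lies a bound on the \emph{total influence}, the largest absolute row sum of the influence matrix. This is also called $\ell_\infty$-spectral independence, and it is what many proofs of spectral independence establish.

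Chen, Liu, and Vigoda~\cite{CLV24} connected the two kinds of certificate. They showed that stability of the multivariate partition function, under all pinnings, bounds the total influence. Their theorem leaves three gaps. Its constant grows linearly in the inverse marginal bound, and they left open whether any such dependence is needed. Its hypothesis is multivariate, while interpolation needs only one variable. And it goes in only one direction. Shao and Shi~\cite{SS26} recently derived zero-freeness from coupling independence for several models, but to our knowledge coupling independence was not known to follow from stability or from bounded total influence. This paper closes the three gaps.

\subsection{Applications}

We begin with two consequences. The terms in them are defined in Section~\ref{sec:results}.

The hard-core model on a graph $G$ gives each independent set $I$ the weight $\lambda^{|I|}$. Its partition function $Z_G$ is the independence polynomial. Regts~\cite{Reg23} showed that the absence of roots near $[0,\lambda^*]$ implies strong spatial mixing. Peters, Regts, and Reppekus~\cite{PRR26} showed that a stronger form of spatial mixing implies the absence of roots, and observed that it is not necessary for it. The next theorem gives a condition on real parameters that is both necessary and sufficient.

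\begin{theorem}[Hard-Core Model]\label{thm:hardcore}
Let $\mathcal G$ be a class of graphs of maximum degree at most $\Delta$ that is closed under induced subgraphs, and let $\lambda^*>0$. The following are equivalent.
\begin{enumerate}
\item Some open set containing $[0,\lambda^*]$ contains no root of $Z_G$ for any $G\in\mathcal G$.
\item For each $\lambda\in(0,\lambda^*]$, the total influence is bounded over $\mathcal G$.
\item For each $\lambda\in(0,\lambda^*]$, the coupling independence constant is bounded over $\mathcal G$.
\item For each $\lambda\in(0,\lambda^*]$, there is $\delta>0$ such that the model is $\delta$-stable on every $G\in\mathcal G$.
\end{enumerate}
When they hold, the Glauber dynamics at each fixed $\lambda\in(0,\lambda^*]$ mixes in $O(n\log n)$ steps on the $n$-vertex graphs of $\mathcal G$.
\end{theorem}

Zeros in the temperature are called Fisher zeros, and zeros in the external fields are called Lee--Yang zeros. Once pinnings are allowed, the two detect the same first transition.

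\begin{theorem}[Fisher and Lee--Yang Zeros]\label{thm:fisher-app}
Let $\mathcal H$ be a family of $q$-spin Hamiltonians $H(\sigma)=\sum_{uv\in E}h_{uv}(\sigma_u,\sigma_v)$, with $h_{uv}$ taking values in $[-1,1]$, on graphs of maximum degree at most $\Delta$. Let $\mu_{H,\beta}\propto e^{\beta H}$ and $\beta^*>0$. The following are equivalent.
\begin{enumerate}
\item Some open set containing $[0,\beta^*]$ contains no zero of $z\mapsto\sum_{\sigma\supseteq\tau}e^{zH(\sigma)}$, for any $H\in\mathcal H$ and any pinning $\tau$.
\item For each $\beta\in[0,\beta^*]$, the total influence of $\mu_{H,\beta}$ is bounded over $\mathcal H$.
\item For each $\beta\in[0,\beta^*]$, the coupling independence constant of $\mu_{H,\beta}$ is bounded over $\mathcal H$.
\item For each $\beta\in[0,\beta^*]$, there is $\delta>0$ such that every $\mu_{H,\beta}$ is $\delta$-stable in the external fields.
\end{enumerate}
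\end{theorem}

\subsection{Total Influence and Stability of the Partition Function}\label{sec:results}

We work in the setting of~\cite{CLV24}. Let $V$ be a finite set, let $Q=\{0,\dots,q-1\}$, and let $w:Q^V\to\R_{\ge0}$ be a weight function that is not identically zero. A \emph{pinning} is an assignment $\tau\in Q^\Lambda$, with $\Lambda\subseteq V$, that extends to a configuration of positive weight. Write $V^\tau=V\setminus\Lambda$. A pair $(u,j)\in V^\tau\times Q$ is \emph{feasible under $\tau$} if $\tau\cup(u,j)$ is a pinning. The conditional partition function is
\[
Z^\tau(\blam)=\sum_{\sigma\supseteq\tau}w(\sigma)\prod_{v\in V^\tau:\,\sigma_v\ne0}\lambda_{v,\sigma_v}.
\]

Fix $\lambda>0$. The Gibbs distribution is $\mu(\sigma)\propto w(\sigma)\lambda^{|\{v:\sigma_v\ne0\}|}$; nonuniform fields can be absorbed into $w$. Let $\mu^\tau$ be $\mu$ conditioned on $\tau$, viewed as a distribution on $Q^V$, and let $\mu^\tau_v$ be its marginal at $v$. The \emph{marginal bound} $b$ is the least positive value of $\mu_v^\tau(k)$. We assume that $\mu$ is not a point mass, so $b\le1/2$. Finally, $\D(z,r)$ is the open disk of radius $r$ about $z$, and $\D=\D(0,1)$.

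\begin{definition}[Stability]
The distribution $\mu$ is \emph{$\delta$-stable} if $Z^\tau(\blam)\ne0$ for every pinning $\tau$ whenever all $\lambda_{v,k}$ lie in $\D(\lambda,\delta\lambda)$.
\end{definition}

\begin{definition}[Total Influence]
The influence matrix $\Psi^\tau$ is indexed by the pairs feasible under $\tau$. Its entries are
\[
\Psi^\tau(u,j;v,k)=\mu_v^{\tau\cup(u,j)}(k)-\mu_v^\tau(k)\quad\text{for }u\ne v,
\]
and $0$ for $u=v$. The \emph{total influence} is $\TI(\mu)=\max_\tau\|\Psi^\tau\|_\infty$. The distribution is \emph{spectrally independent} with constant $\eta$ if the largest eigenvalue satisfies $\eigmax(\Psi^\tau)\le\eta$ for all $\tau$.
\end{definition}

\begin{definition}[Coupling Independence]
Let $W$ be the $1$-Wasserstein distance for the Hamming metric. The \emph{coupling independence constant} is $\CI(\mu)=\max W(\mu^{\tau\cup(u,j)},\mu^\tau)$, the maximum being over pinnings $\tau$ and pairs $(u,j)$ feasible under $\tau$.
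\end{definition}

Comparing two feasible spins at $u$ with each other, as is more usual, changes $\CI$ by at most a factor of $2$. One always has $\eigmax(\Psi^\tau)\le\TI(\mu)\le2\,\CI(\mu)$.

The general theorem of Chen, Liu, and Vigoda~\cite[Theorem 1.11]{CLV24} says that a $\delta$-stable distribution is spectrally independent with constant $2/(b\delta^2)$; its proof gives the same bound on $\TI(\mu)$. Our first result determines the correct order in both parameters.

\begin{theorem}[Optimal Bound]\label{thm:sharp}
There is a constant $C_q$, depending only on $q$, such that every $\delta$-stable distribution with marginal bound $b$ satisfies
\[
\TI(\mu)\le\frac1\delta\min\Big\{C_q\log\frac1b,\ 4\log\frac{1+\delta}{b\delta}\Big\}.
\]
For all $b\in(0,1/2]$ and $\delta\in(0,1]$ there is a $\delta$-stable binary distribution with marginal bound $b$ and
\[
\eigmax(\Psi^\emptyset)\ge\frac1{6\delta}\log\frac1b .
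\]
\end{theorem}

The weight $w$ is \emph{local} on a graph $G=(V,E)$ if $w(\sigma)=\prod_\alpha f_\alpha(\sigma_\alpha)$, where $\alpha$ ranges over the nonempty cliques of $G$ and $f_\alpha\ge0$. This covers spin systems on $G$. It also covers Holant problems and tensor networks, by passing to the line graph. Throughout, $\Delta\ge3$ is an upper bound on the degrees of $G$.

Our second result needs only one variable. Write $Z^\tau(z)$ for $Z^\tau(\blam)$ with every field equal to $z$.

\begin{theorem}[Univariate Zeros]\label{thm:uni}
Let $\Gamma\subseteq\C$ be open and connected, with $0,\lambda\in\Gamma$. Suppose that $Z^\tau(z)\ne0$ for every pinning $\tau$ and every $z\in\Gamma$. Suppose also that either
\begin{enumerate}
\item[(a)] $q=2$, in which case put $D=1$; or
\item[(b)] $w$ is local on a graph of maximum degree at most $\Delta$, in which case put $D=\Delta+1$.
\end{enumerate}
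Then $\TI(\mu)\le CD^2\log(1/b)$, where $C$ depends only on $q$ and $\lambda^{-1}\Gamma$.
\end{theorem}

The same proof applies to Fisher zeros, with no bound on degrees.

\begin{theorem}[Zeros in the Temperature]\label{thm:temp}
Let $\pi$ be a product distribution on $Q^V$ with full support. Let $H:Q^V\to\R$ be a sum of functions that each depend on at most $D$ spins. Let $\beta>0$, and let $\Gamma$ be open and connected with $0,\beta\in\Gamma$. Suppose that $\sum_{\sigma\supseteq\tau}\pi(\sigma)e^{zH(\sigma)}\ne0$ for every pinning $\tau$ and every $z\in\Gamma$. Then $\mu\propto\pi e^{\beta H}$ satisfies $\TI(\mu)\le CD^2\log(1/b)$, where $C$ depends only on $q$ and $\beta^{-1}\Gamma$.
\end{theorem}

Our third result is the converse. It needs no marginal bound and allows arbitrary hard constraints.

\begin{theorem}[Converse]\label{thm:converse}
Let $w$ be local on a graph of maximum degree at most $\Delta$. Then:
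\begin{enumerate}
\item $\CI(\mu)\le(e^2\Delta)^{3\,\TI(\mu)+4}$;
\item $\mu$ is $\delta$-stable with $\delta=\Delta^{-32\,\CI(\mu)-10}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Equivalence]\label{cor:equiv}
Consider a family of local Gibbs distributions with fixed $q$, bounded degree, and marginal bounds bounded away from $0$. The following are equivalent: all members are $\delta$-stable for a common $\delta>0$; $\TI$ is bounded on the family; $\CI$ is bounded on the family.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:sharp} and the two parts of Theorem~\ref{thm:converse} form a cycle of implications.
\end{proof}

\begin{remark}
One might hope for an equivalence with spectral independence itself, or for one without a graph. Both are false. It is also impossible to drop either the condition $0\in\Gamma$ or the alternative (a)/(b) from Theorem~\ref{thm:uni}. See Proposition~\ref{prop:limits}.
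\end{remark}

\subsection{Relation to Previous Works}

As in~\cite{CLV24}, we write a row sum of the influence matrix as the derivative of a conditional marginal along a complex line. This device comes from Alimohammadi, Anari, Shiragur, and Vuong~\cite{AASV21}. The gain in Theorem~\ref{thm:sharp} comes from using that the marginals have no zeros and sum to one. Functions with these properties were studied by Bloch~\cite{Blo26} and Cartan~\cite{Car28}, and we need a quantitative form of their theory (Lemma~\ref{lem:schottky}). Theorem~\ref{thm:sharp} does not supersede the bound $8/\delta$ that~\cite{CLV24} proves for unbounded regions with $0$ in their closure.

Gamarnik~\cite{Gam23} and Regts~\cite{Reg23} deduced spatial mixing from zero-freeness. From Regts we take the idea of bounding ratios of partition functions through the values they omit, and then expanding them at the origin. Those arguments use that the $k$th coefficient depends only on a ball of radius $O(k)$. This controls each influence separately, but not the sum over an exponentially large sphere. We use instead that the coefficient has \emph{degree} $O(k)$ as a function of the pinned set, and apply a known bound on the sensitivity of bounded polynomials~\cite{FHKL16}.

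On lattices, Dobrushin and Shlosman~\cite{DS87} proved that many analytic and mixing conditions are equivalent. Their arguments use polynomial growth, and Corollary~\ref{cor:equiv} is an analogue for all bounded-degree graphs. Its new ingredient is part~1 of Theorem~\ref{thm:converse}. The proof uses a recursive coupling step as in~\cite{GMP05}, the shattering of a graph under random pinnings as in~\cite{CLV21}, and the averaging over spheres of~\cite{CFGZZ}.

Part~2 of Theorem~\ref{thm:converse} is essentially due to Shao and Shi~\cite{SS26}, who prove it for Potts models, colorings, and log-concave Holant problems. They also report independent work by Liu, Wang, Yin, Yoshida, Yu, and Zhang. We follow their separator argument, replacing its induction by a continuity argument so that any hard constraints are allowed.

\paragraph{Outline of Paper.}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, Theorems~\ref{thm:uni} and~\ref{thm:temp} in Section~\ref{sec:uni}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}. Section~\ref{sec:apps} proves the applications, and Section~\ref{sec:limits} gives the counterexamples. The analytic lemma is proved in Appendix~\ref{app:technical}.

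\section{Preliminaries}\label{sec:prelim}

\subsection{Pinnings and Couplings}

Rescaling $w$ reduces all statements to $\lambda=1$ and preserves locality. We do this in Sections~\ref{sec:sharp}--\ref{sec:converse}. The absolute row sums of $\Psi^\tau$ are
\begin{equation}\label{eq:row}
\sum_{(v,k)}|\Psi^\tau(u,j;v,k)|=2\sum_{v\in V^\tau\setminus\{u\}}\dtv\big(\mu_v^{\tau\cup(u,j)},\mu^\tau_v\big).
\end{equation}

For $B\subseteq V$, let $d_B(x,y)$ count the disagreements of $x$ and $y$ in $B$. Let $W_B$ be the corresponding Wasserstein distance, so that $W_V=W$. It is jointly convex and satisfies the triangle inequality. We write $B_r(u)$ and $S_r(u)$ for the ball and the sphere of radius $r$ in $G$, and note that $|B_r(u)|\le\Delta^{r+1}$. We use two elementary facts about pinnings.

\begin{description}
\item[(P1)] Suppose that $x,y\in Q^S$ differ at $\ell$ vertices, and that $\tau\cup x$ and $\tau\cup y$ are pinnings. Then one is obtained from the other by $2\ell$ steps that each unpin or pin one vertex, through pinnings that contain $\tau$. Indeed, every restriction of a pinning is a pinning, so we can pass through their common part.
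\item[(P2)] Suppose that $w$ is local, and that $\tau$ pins every vertex outside $T$ that has a neighbor in $T$. Then $\sigma_T$ and $\sigma_{V\setminus T}$ are independent under $\mu^\tau$, because the weight factorizes.
\end{description}

\subsection{Polynomials on the Cube}

A function of $S\subseteq U$ has \emph{degree at most $d$} if it is a sum of functions that each depend only on $S\cap T$ for some $T$ with $|T|\le d$. For $s\in[0,1]$, let $U_s$ be the random subset that keeps each element of $U$ independently with probability $s$. The next lemma is known; see~\cite{FHKL16}.

\begin{lemma}\label{lem:markov}
If $p:2^U\to\R$ has degree at most $d$, then $\sum_{v\in U}|p(\{v\})-p(\emptyset)|\le4d^2\max|p|$.
\end{lemma}

\begin{proof}
For $T\subseteq U$, the function $P(s)=\E\,p(T_s)$ is a polynomial of degree at most $d$, bounded by $\max|p|$ on $[0,1]$. The Markov brothers' inequality gives $|P'(0)|\le2d^2\max|p|$. Moreover $P'(0)=\sum_{v\in T}(p(\{v\})-p(\emptyset))$. Apply this to the set of $v$ for which the difference is positive, and to its complement.
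\end{proof}

\subsection{Complex Analysis}

Write $\|f\|_r=\max_{|\zeta|\le r}|f(\zeta)|$. For $m=2$ and $c_1=c_2=1$, the following lemma is a form of Schottky's theorem. The case of general $m$ belongs to the theory of~\cite{Blo26,Car28}. We need the bound to be linear in $L$ and do not know a reference for this, so we prove it in Appendix~\ref{app:technical}.

\begin{lemma}\label{lem:schottky}
For $m\ge1$ and $\rho\in(0,1)$ there is a constant $C(m,\rho)$ with the following property. Let $L\ge1$, and let $c_i,g_i$ be holomorphic on $\D$ with
\[
\sum_{i=1}^mc_ie^{g_i}=1,\qquad |c_i|\le e^L,\qquad c_i(0)=1,\qquad g_i(0)\in[-L,0].
\]
Then $\|g_i\|_\rho\le C(m,\rho)L$ for all $i$.
\end{lemma}

\section{The Optimal Bound on Total Influence}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}.

\subsection{The Upper Bound}

Fix $\tau$ and a feasible pair $(u,j)$, and let $\Sigma$ be the absolute sum of row $(u,j)$ of $\Psi^\tau$. For feasible $(v,k)$ with $v\ne u$ and $k\ne0$, let $\chi_{v,k}\in\{\pm1\}$ be the sign of $\Psi^\tau(u,j;v,k)$, and put $\lambda_{v,k}(\zeta)=1+\delta\chi_{v,k}\zeta$. Set all other fields, including those at $u$, to $1$. For each spin $i$ feasible at $u$, define
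\[
f_i(\zeta)=\frac{Z^{\tau\cup(u,i)}(\blam(\zeta))}{Z^\tau(\blam(\zeta))},\qquad\zeta\in\D .
\]
By stability, the $f_i$ are holomorphic and have no zeros. They sum to $1$, and $f_i(0)=\mu_u^\tau(i)\in[b,1]$. Write $f_i=e^{g_i}$ with $g_i(0)$ real.

At the all-one fields, $\partial\log Z^\tau/\partial\lambda_{v,k}=\mu^\tau_v(k)$, and likewise for $\tau\cup(u,j)$. Hence
\begin{equation}\label{eq:derivative}
g_j'(0)=\delta\sum_{(v,k):\,k\ne0}|\Psi^\tau(u,j;v,k)|\ge\frac{\delta\Sigma}2 .
\end{equation}
The inequality holds because the influences on the spins of any one vertex sum to zero.

Lemma~\ref{lem:schottky}, with $c_i=1$ and $L=2\log(1/b)$, gives $\|g_j\|_{1/2}=O_q(\log(1/b))$. Cauchy's estimate and \eqref{eq:derivative} now give the first bound.

For the second bound, let $y\in\D(1,\delta)$. If $j\ne0$, changing $\lambda_{u,j}$ to $y$ multiplies $Z^\tau$ by $1+(y-1)f_j$. This factor is never zero, so $|f_j|\le1/\delta$. If $j=0$, changing all fields at $u$ to $y$ multiplies $Z^\tau$ by $1+(y-1)(1-f_0)$, so $|1-f_0|\le1/\delta$. In both cases $|f_j|\le M:=1+1/\delta$. Thus $\log M-g_j$ has nonnegative real part, and Carath\'eodory's inequality gives
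\[
|g_j'(0)|\le2(\log M-g_j(0))\le2\log(M/b).
\]
Together with \eqref{eq:derivative}, this proves the second bound. \qed

\subsection{The Lower Bound}

Put $p=b/(1-b)\le1$, $x=\max\{2,\log(1/p)\}/\delta$, and $n=\lfloor x\rfloor\ge2$. On $\{0,1\}^n$, give weight $1$ to the all-zero configuration, weight $p$ to the all-one configuration, and weight $0$ to the rest. At $\lambda=1$ the marginal bound is $b$.

Every nonempty pinning leaves a monomial, which has no zero with all fields in $\D(1,\delta)$. It remains to consider $Z^\emptyset=1+p\prod_v\lambda_v$. If $n\le\log(1/p)/\delta$, then $|p\prod_v\lambda_v|<pe^{n\delta}\le1$. Otherwise $n\le2/\delta$. Since $|\arg\lambda_v|<\pi\delta/2$, the product is then not a negative real number. So $\mu$ is $\delta$-stable.

The vector with entries $k-\mu_v(1)$, indexed by $(v,k)$, is an eigenvector of $\Psi^\emptyset$ with eigenvalue $n-1$. Since $x\ge2$ and $\log(1/p)\ge\log(1/b)-\log2$, we have
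\[
n-1\ge\frac x3\ge\frac1{6\delta}\log\frac1b .
\]
This completes the proof of Theorem~\ref{thm:sharp}. \qed

\begin{remark}
The dependence on $b$ is not caused by hard constraints. Give the all-zero configuration weight $1$ and every other configuration weight $p=4^{-n}$. Each conditional partition function is a positive multiple of $\prod_v(1+\lambda_v)$ or of $1-p+p\prod_v(1+\lambda_v)$, so $\mu$ is $1$-stable. Here $b=1/(4^n+1)$, and the same eigenvector has eigenvalue at least $(n-1)/4$.
\end{remark}

\section{Establishing Total Influence via Univariate Zeros}\label{sec:uni}

We prove Theorems~\ref{thm:uni} and~\ref{thm:temp} together, and call the setting of the latter case~(c). In that case $Z^\tau(z)$ denotes $\sum_{\sigma\supseteq\tau}\pi(\sigma)e^{zH(\sigma)}$. After rescaling, $\mu$ corresponds to $z=1$ in all three cases.

Fix $\tau$ and a feasible pair $(u,j)$. Put $U=V^\tau\setminus\{u\}$ and $\nu=\mu^{\tau\cup(u,j)}$. Let $\xi$ be a configuration in the support of $\nu$. In case~(a) we always take $\xi_U=0$, which is allowed because this configuration has weight $Z^{\tau\cup(u,j)}(0)\ne0$. For every $S\subseteq U$, both $\tau\cup\xi_S$ and $\tau\cup(u,j)\cup\xi_S$ are pinnings.

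The idea is to study the marginal at $u$ as a function of $S$. Its Taylor coefficients are bounded by Lemma~\ref{lem:schottky}, and they have low degree by the next claim. Let $\mathcal A$ be the set of power series $\sum_kp_k(S)z^k$ in which each $p_k$ has degree at most $Dk$.

\begin{claim}\label{clm:degree}
For $\tau'\in\{\tau,\tau\cup(u,j)\}$, the series $Z^{\tau'\cup\xi_S}(z)/Z^{\tau'\cup\xi_S}(0)$ belongs to $\mathcal A$. The positive number $Z^{\tau\cup(u,j)\cup\xi_S}(0)/Z^{\tau\cup\xi_S}(0)$ depends only on $S\cap T_0$, for a set $T_0$ with $|T_0|\le D$.
\end{claim}

\begin{lemma}\label{lem:logsum}
There is $K=O_{q,\Gamma}(D^2\log(1/b))$, independent of $\tau,u,j,\xi$, such that
\[
\sum_{v\in U}\Big|\log\frac{\nu_v(\xi_v)}{\mu^\tau_v(\xi_v)}\Big|\le K .
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:uni} and~\ref{thm:temp}]
In case~(a), $\dtv(\nu_v,\mu_v^\tau)=|\nu_v(0)-\mu_v^\tau(0)|$, and $|x-y|\le|\log(x/y)|$ for $x,y\in(0,1]$. In cases~(b) and~(c), average Lemma~\ref{lem:logsum} over $\xi\sim\nu$ and use $x|\log(x/y)|\ge\max\{x-y,0\}$. In all cases we get $\sum_{v\in U}\dtv(\nu_v,\mu^\tau_v)\le K$. By \eqref{eq:row}, $\TI(\mu)\le2K$.
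\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:logsum}]
There are a bounded holomorphic map $\phi:\D\to\Gamma$ and a point $t\in(0,1)$, depending only on $\Gamma$, with $\phi(0)=0$ and $\phi(t)=1$. To construct them, approximate a path from $0$ to $1$ in $\Gamma$ by a polynomial with the same endpoints. This polynomial maps a thin rectangle around $[0,1]$ into $\Gamma$. Compose it with a suitably rotated Riemann map from $\D$ onto the rectangle that fixes $0$.

For $S\subseteq U$ and each spin $i$ feasible at $u$ under $\tau\cup\xi_S$, define
\[
g_{S,i}(\zeta)=\log\frac{Z^{\tau\cup\xi_S\cup(u,i)}(\phi(\zeta))}{Z^{\tau\cup\xi_S}(\phi(\zeta))},\qquad\zeta\in\D,
\]
taking the branch that is real at $t$. Then $g_{S,i}(t)=\log\mu_u^{\tau\cup\xi_S}(i)\in[\log b,0]$. Also $\sum_ic_ie^{g_{S,i}}=1$, where $c_i=\phi$ if $i\ne0$ in cases~(a) and~(b), and $c_i=1$ otherwise. In particular $c_i(t)=1$.

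Compose with the automorphism $\zeta\mapsto(\zeta+t)/(1+t\zeta)$ and apply Lemma~\ref{lem:schottky} with $L=2\log(1/b)+\log\sup|\phi|$. For $\rho=(1+t)/2$, this gives
\[
\|g_{S,j}\|_\rho\le K_0=O_{q,\Gamma}(\log(1/b))\qquad\text{for all }S\subseteq U .
\]
Let $p_k(S)$ be the real part of the $k$th Taylor coefficient of $g_{S,j}$ at $0$. By Cauchy's estimate, $|p_k|\le K_0\rho^{-k}$.

The set $\mathcal A$ is an algebra. It is closed under the substitution $z\mapsto\phi(z)$, because $\phi(0)=0$. It also contains the logarithm of each of its elements with constant term $1$. So Claim~\ref{clm:degree} shows that $g_{S,j}-g_{S,j}(0)\in\mathcal A$, and that $p_0$ has degree at most $D$. Hence $p_k$ has degree at most $D(k+1)$ for every $k$.

Since $\log\mu_u^{\tau\cup\xi_S}(j)=\sum_kp_k(S)t^k$, Lemma~\ref{lem:markov} gives
\[
\sum_{v\in U}\Big|\log\frac{\mu_u^{\tau\cup(v,\xi_v)}(j)}{\mu_u^\tau(j)}\Big|\le4D^2K_0\sum_{k\ge0}(k+1)^2(t/\rho)^k=:K .
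\]
By Bayes' rule, the ratio on the left equals $\nu_v(\xi_v)/\mu_v^\tau(\xi_v)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:degree}]
In cases~(a) and~(b), let $x^S$ be the extension of $\tau'\cup\xi_S$ by zeros, so that $Z^{\tau'\cup\xi_S}(0)=w(x^S)>0$. The coefficient of $z^k$ in the normalized series is the sum, over $T\subseteq V^{\tau'}$ with $|T|=k$ and over $y\in(Q\setminus\{0\})^T$, of
\[
\mathbf 1[T\cap S=\emptyset]\cdot\frac{w(x^S\text{ with }y\text{ substituted on }T)}{w(x^S)} .
\]
In case~(a), $x^S$ does not depend on $S$, so this term depends only on $S\cap T$. In case~(b), the factors of cliques that miss $T$ cancel. The term then depends only on the intersection of $S$ with $T$ and its neighbors, a set of at most $(\Delta+1)k$ vertices. The ratio in the second assertion is either $1$ or a term of the same form with $T=\{u\}$.

In case~(c), the coefficient of $z^k$ is $\E_\pi[H^k\mid\tau'\cup\xi_S]/k!$. Expand $H^k$ into functions of at most $Dk$ spins. Since $\pi$ is a product, the conditional expectation of each depends only on which of those spins lie in $S$. The ratio in the second assertion is $\pi_u(j)$.
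\end{proof}

\section{Establishing Stability via Total Influence}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}. Throughout, $w$ is local on $G$ and $\eta=\TI(\mu)$.

\subsection{From Total Influence to Coupling Independence}

For $B,U\subseteq V$, define
\[
F_B(U)=\max\big\{W_B(\mu^{\tau\cup(u,j)},\mu^\tau):\ V^\tau\subseteq U,\ (u,j)\text{ feasible under }\tau\big\},
\]
with $F_B(\emptyset)=0$. This function is increasing in $U$, and $F_V(V)=\CI(\mu)$. Put
\[
p=\frac1{e^2\Delta},\qquad A=p^{-(1+\eta)}>22 .
\]

The first lemma says that passing to a sparse random subset of $U$ costs only a constant factor. The sparse subset has small components. Using this twice, the second lemma shows that a ball contains few disagreements. A ball of large radius then contains a sphere with almost none, and we restart the coupling from that sphere.

\begin{lemma}\label{lem:sparsify}
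For all $B,U\subseteq V$ we have $F_B(U)\le A\,\E\,F_B(U_p)$.
\end{lemma}

\begin{lemma}\label{lem:ball}
For every nonempty $B\subseteq V$ we have $F_B(V)\le A^2\big(\log(\log|B|+3)+3\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}, part 1]
Let $(\tau,u,j)$ attain $C=\CI(\mu)$. Put $R=\lceil A^4\rceil$ and $B=B_R(u)$. Then $\log|B|+3\le(A^4+2)\log\Delta+3\le A^5$. By Lemma~\ref{lem:ball}, and since $A>22$,
\[
F_B(V)\le A^2(5\log A+3)\le A^3 .
\]
So there is a coupling $(X,Y)$ of $\mu^{\tau\cup(u,j)}$ and $\mu^\tau$ with $\E\,d_B(X,Y)\le A^3$. For some $r\in\{1,\dots,R\}$, the sphere $S=S_r(u)$ satisfies $\E\,d_S(X,Y)\le A^3/R\le1/22$.

Keep $X$ and $Y$ on $B_r(u)$. By (P2), given $X$ on this ball, the law of $X$ outside it is the one under $\mu^{\tau\cup X_S}$. The same holds for $Y$. By (P1) and the triangle inequality,
\[
W(\mu^{\tau\cup X_S},\mu^{\tau\cup Y_S})\le2C\,d_S(X,Y).
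\]
Resample both configurations outside $B_r(u)$ from an optimal coupling of these two laws. The result is again a coupling of $\mu^{\tau\cup(u,j)}$ and $\mu^\tau$, so $C\le A^3+2C/22$. Hence $C\le1.1A^3\le(e^2\Delta)^{3\eta+4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Write $F=F_B$. We first show that, for every $U$,
\begin{equation}\label{eq:selfbound}
\sum_{v\in U}\big(F(U)-F(U\setminus\{v\})\big)\le(1+\eta)F(U).
\end{equation}
Assume $U\ne\emptyset$, and let $(\tau,u,j)$ attain $F(U)$. The terms with $v\notin V^\tau$ vanish, and the term $v=u$ is at most $F(U)$.

For any other $v$, let $(k,k')$ be an optimal coupling of $\mu_v^{\tau\cup(u,j)}$ and $\mu_v^\tau$, and put $\eps_v=\Pr[k\ne k']$. Both $(v,k)$ and $(v,k')$ are feasible under $\tau$, and $(u,j)$ is feasible under $\tau\cup(v,k)$. Therefore
\begin{align*}
W_B\big(\mu^{\tau\cup(v,k)\cup(u,j)},\mu^{\tau\cup(v,k')}\big)
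&\le W_B\big(\mu^{\tau\cup(v,k)\cup(u,j)},\mu^{\tau\cup(v,k)}\big)+W_B\big(\mu^{\tau\cup(v,k)},\mu^{\tau\cup(v,k')}\big)\\
&\le F(U\setminus\{v\})+2F(U)\,\mathbf 1[k\ne k'],
\end{align*}
where the last term is bounded by passing through $\mu^\tau$. Averaging over $(k,k')$ and using convexity gives $F(U)\le F(U\setminus\{v\})+2\eps_vF(U)$. By \eqref{eq:row}, $\sum_v2\eps_v\le\eta$. This proves \eqref{eq:selfbound}.

Now let $m(s)=\E\,F(U_s)$. Differentiating this polynomial (Russo's formula) and applying \eqref{eq:selfbound} to $U_s$ gives
\[
s\,m'(s)=\E\sum_{v\in U_s}\big(F(U_s)-F(U_s\setminus\{v\})\big)\le(1+\eta)\,m(s).
\]
So $s^{-(1+\eta)}m(s)$ is nonincreasing on $(0,1]$, and $m(1)\le A\,m(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Suppose that $V^\tau\subseteq U$ and that $u$ lies in the component $T$ of $G[U]$. By (P2), pinning $u$ does not change the law outside $T$. Also by (P2), the two laws on $T$ are unchanged if we pin all of $V\setminus T$. Hence
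\begin{equation}\label{eq:components}
F_B(U)\le\max\{F_V(T):\ T\text{ a component of }G[U]\text{ that meets }B\},
\end{equation}
where an empty maximum is $0$. Clearly $F_V(T)\le|T|$.

A vertex lies in at most $(e\Delta)^{s-1}$ connected sets of size $s$ \cite[Lemma 2.1]{BCKL13}. So it lies in a component of $G[U_p]$ of size at least $s$ with probability at most $(e\Delta)^{s-1}p^s\le e^{-s}$. Let $N$ be the largest size of a component of $G[U_p]$ that meets $B$, with $N=1$ if there is none. Then
\begin{equation}\label{eq:largest}
\E N\le1+\sum_{s\ge2}\min\{1,|B|e^{-s}\}\le\log|B|+3 .
\end{equation}

Let $T$ be any nonempty set. Every component of $G[T_p]$ meets $T$, so Lemma~\ref{lem:sparsify}, \eqref{eq:components}, and \eqref{eq:largest} with $U=B=T$ give
\[
F_V(T)\le A(\log|T|+3).
\]
Now apply Lemma~\ref{lem:sparsify} with $U=V$, and insert this improved bound into \eqref{eq:components}. We obtain $F_B(V)\le A^2\,\E[\log N+3]$. Jensen's inequality and \eqref{eq:largest} finish the proof.
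\end{proof}

\subsection{From Coupling Independence to Stability}

We prove a slightly more general statement, which also allows the interactions to be perturbed. The use of a separating sphere is from~\cite{SS26}.

\begin{lemma}\label{lem:perturb}
Let $C=\CI(\mu)$. Let $H=\sum_\alpha h_\alpha(\sigma_\alpha)$ be a sum of complex functions on the nonempty cliques of $G$, with
\[
\sum_{\alpha\ni v}\max|h_\alpha|\le\gamma:=\Delta^{-32C-9}\qquad\text{for all }v\in V.
\]
Then $\E_{\mu^\tau}e^H\ne0$ for every pinning $\tau$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}, part 2]
Take $h_{\{v\}}(k)=\log\lambda_{v,k}$ for $v\in V^\tau$ and $k\ne0$, and let all other values be $0$. If $|\lambda_{v,k}-1|<\gamma/\Delta$, then $|\log\lambda_{v,k}|\le\gamma$. Finally, $Z^\tau(\blam)=Z^\tau(\mathbf 1)\,\E_{\mu^\tau}e^H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Put $R=\lceil16C\rceil$, $N=\Delta^{R+1}$, and $\eps=1/(2N)$. Then $\gamma\le1/(128N^2)$. Let $M_\tau(t)=\E_{\mu^\tau}e^{tH}$, and let $J$ be the set of $t\in[0,1]$ such that
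\begin{equation}\label{eq:bootstrap}
|M_{\tau\cup(u,j)}(t)-M_\tau(t)|\le\eps|M_\tau(t)|\qquad\text{for all $\tau$ and all feasible $(u,j)$.}
\end{equation}
This set is closed and contains $0$. If $t\in J$, then no $M_\tau(t)$ vanishes. Otherwise \eqref{eq:bootstrap} would pass the zero on to a pinning of all of $V$, where $M$ is a single exponential.

We show that \eqref{eq:bootstrap} holds with $\eps/2$ at every $t\in J$. It follows that $J$ is open in $[0,1]$, so $1\in J$, which proves the lemma.

Fix $t\in J$, $\tau$, and $(u,j)$, and omit $t$ from the notation. Couple $X\sim\mu^{\tau\cup(u,j)}$ and $Y\sim\mu^\tau$ optimally. Choose $r\in\{1,\dots,R\}$ so that $S=S_r(u)$ satisfies $\E\,d_S(X,Y)\le C/R\le1/16$. Conditioning on $S$ gives
\begin{equation}\label{eq:split}
M_{\tau\cup(u,j)}-M_\tau=\E\big[M_{\tau\cup(u,j)\cup X_S}-M_{\tau\cup X_S}\big]+\E\big[M_{\tau\cup X_S}-M_{\tau\cup Y_S}\big].
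\end{equation}

By \eqref{eq:bootstrap}, every pinning $\tau'$ that extends $\tau$ by vertices of $S$ satisfies $|M_{\tau'}|\le(1+\eps)^N|M_\tau|\le2|M_\tau|$. So each of the $2d_S(X,Y)$ steps in (P1) changes $M$ by at most $2\eps|M_\tau|$. The second term of \eqref{eq:split} is therefore at most $\eps|M_\tau|/4$ in modulus.

For the first term, let $H_{\rm in}$ be the sum of the $h_\alpha$ for which $\alpha$ meets $B_{r-1}(u)$. Then $|H_{\rm in}|\le\gamma N$, and $H_{\rm in}$ depends only on the spins in $B_r(u)$. The rest of $H$ does not depend on the spins in $B_{r-1}(u)$. By (P2), each of $M_{\tau\cup(u,j)\cup X_S}$ and $M_{\tau\cup X_S}$ is one common factor times an average of $e^{tH_{\rm in}}$. Both averages are within $2\gamma N\le1/2$ of $1$, so their ratio is within $8\gamma N$ of $1$. The first term of \eqref{eq:split} is therefore at most $16\gamma N|M_\tau|\le\eps|M_\tau|/4$ in modulus.
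\end{proof}

\section{Proofs of the Applications}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
Each conditional partition function is the independence polynomial of an induced subgraph. The marginal bound is at least $\min\{1,\lambda\}/(1+\lambda)^{\Delta+1}$. So items 2, 3, and 4 are equivalent by Corollary~\ref{cor:equiv}.

Item 1 implies item 2 by Theorem~\ref{thm:uni}, with $\Gamma$ the component of the open set that contains $[0,\lambda^*]$. Item 4 gives a root-free disk about each $\lambda\in(0,\lambda^*]$. The disk $|z|\le1/(e(\Delta+1))$ is root-free for every graph of maximum degree at most $\Delta$~\cite{SS05}. The union of the open disks gives item 1.

Finally, by~\cite{CLV21}, a spin system with bounded degree, bounded marginals, and constant spectral independence mixes in $O(n\log n)$ steps, provided that its Glauber dynamics is irreducible under every pinning. The hard-core model has this last property.
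\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fisher-app}]
The marginal bound is at least $e^{-2\beta\Delta}/q$, so items 2, 3, and 4 are equivalent by Corollary~\ref{cor:equiv}. Item 1 implies item 2 by Theorem~\ref{thm:temp} with $D=2$; at $\beta=0$ the total influence is $0$. Given item 3, apply Lemma~\ref{lem:perturb} to $\mu_{H,\beta}$ and the perturbation $(z-\beta)H$. This gives a zero-free disk about each $\beta\in[0,\beta^*]$, and hence item 1.
\end{proof}

\section{Necessity of the Hypotheses}\label{sec:limits}

\begin{proposition}\label{prop:limits}
For each of the following there is a family of distributions, at $\lambda=1$, whose marginal bounds are bounded away from $0$.
\begin{enumerate}
\item The weights are local with $\Delta=3$ and the spectral independence constant is at most $90$, but there is no common stability radius.
\item The distributions are binary and $\TI\le4$, but there is no common stability radius.
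\item The weights are binary and local on paths, and no $Z^\tau(z)$ vanishes on $\C\setminus\{0\}$, but $\eigmax(\Psi^\emptyset)$ is unbounded.
\item There are $q=3$ spins and no $Z^\tau(z)$ vanishes on $\C\setminus\{-1\}$, but $\eigmax(\Psi^\emptyset)$ is unbounded.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first two examples we write $s_v=2\sigma_v-1$.

\medskip\noindent 1. It is known that eigenvalues and total influence behave differently on trees; see~\cite{CYYZ25}. Take the Ising model $w=\exp(\beta\sum_{uv\in E}s_us_v)$ on the complete binary tree of height $h$, with $\theta=\tanh\beta=3/5$. Then $b\ge1/65$.

Under any pinning, the difference $\mu_v^{\tau\cup(u,1)}(1)-\mu_v^{\tau\cup(u,0)}(1)$ is zero if the path from $u$ to $v$ contains a pinned vertex. Otherwise the spins on the path form a Markov chain, and the difference is a product over the edges of terms $\frac12(\tanh(x+\beta)-\tanh(x-\beta))\in[0,\theta]$. Hence $\sum_k|\Psi^\tau(u,j;v,k)|\le2\theta^{\operatorname{dist}(u,v)}$.

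Give $v$ the weight $2^{-\operatorname{depth}(v)/2}$. At most $2^l$ vertices are reached from $u$ by $i$ steps up and then $l$ steps down. Bounding the spectral radius by the weighted row sums gives
\[
\eigmax(\Psi^\tau)\le2\sum_{i,l\ge0}\theta^{i+l}\,2^l\,2^{(i-l)/2}=\frac2{(1-\sqrt2\,\theta)^2}<90 .
\]
With no pinning, however, a row of the root has absolute sum at least $(2\theta)^h$. By Theorem~\ref{thm:sharp}, the stability radius is $O((5/6)^h)$.

\medskip\noindent 2. Let $V=\{0,\dots,n\}$ and $w=1+\frac12s_0|\bar s|$, where $\bar s=\frac1n\sum_{v\ge1}s_v$. Then $1/2\le w\le3/2$, so $b\ge1/4$. Flipping a spin $v\ge1$ changes $w$ by at most $1/n$. So if $v\ge1$ is unpinned and $f$ is a function of the other spins with $|f|\le1$, then $|\E_{\mu^\tau}[fs_v]|\le1/n$. All covariances between distinct spins $s_u,s_v$ are therefore at most $2/n$ in absolute value. Each entry of $\Psi^\tau$ is then at most $2/n$ in absolute value, and $\TI\le4$.

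Use the field $y$ at vertex $0$ and the field $z$ at all other vertices. Then
\[
Z^\emptyset=(1+z)^n\big(2+(y-1)(1+f_n(z))\big),\qquad f_n(z)=\frac1{2(1+z)^n}\sum_{\sigma\in\{0,1\}^n}|\bar s|\,z^{\sum_v\sigma_v}.
\]
Suppose that all these distributions were $\delta$-stable, with $\delta\le1$. Then $|1+f_n|\le2/\delta$ on $\D(1,\delta)$. By Montel's theorem, a subsequence of $f_n$ converges there to a holomorphic function. But for real $z$, the law of large numbers gives $f_n(z)\to|z-1|/(2(z+1))$. This limit is not differentiable at $1$, a contradiction.

\medskip\noindent 3. On a path with an even number $n$ of vertices, let $w$ be the indicator of the two alternating configurations. Every $Z^\tau(z)$ is a monomial, and $b=1/2$. Give $(v,k)$ the entry $+1$ or $-1$ according to which of the two configurations has $\sigma_v=k$. This is an eigenvector of $\Psi^\emptyset$ with eigenvalue $n-1$.

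\medskip\noindent 4. Let $\nu$ be the equal mixture of the two i.i.d.\ laws on $\{1,2\}^n$ that give spin $1$ probability $1/3$ and $2/3$. Let $w(\sigma)$ be the probability under $\nu$ of the restriction of $\sigma$ to its nonzero coordinates. Then $Z^\tau(z)$ is a positive multiple of $(1+z)^{|V^\tau|}$, and $b\ge1/6$. The vector with entries $0,1,-1$ on the spins $0,1,2$ of each vertex is an eigenvector of $\Psi^\emptyset$ with eigenvalue $(n-1)/18$.
\end{proof}

\section{Future Directions}

The forward bound is optimal up to the constant $C_q$, but we have not found the optimal bounds in the converse. Theorem~\ref{thm:converse} gives a coupling constant that is exponential in the total influence, and a stability radius that is doubly exponentially small. We do not know whether either dependence can be made polynomial. We also do not know whether $C_q$ can be taken independent of $q$, or whether stability implies coupling independence for distributions with no graph structure.

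\appendix

\section{Proofs of Technical Lemmas}\label{app:technical}

Here we prove Lemma~\ref{lem:schottky}. The method is Borel's classical elimination of exponentials by differentiation, with the estimates made explicit.

In the next two lemmas, all functions are holomorphic on $\D$. We fix $K\ge1$ and $1/2\le r<R<1$, and put $h=(R-r)/4$ and $r_k=r+kh$. Since $R-r<1/2$, constant factors can be absorbed into negative powers of $R-r$. The first lemma is a standard minimum modulus estimate.

\begin{lemma}\label{lem:minmod}
There is an absolute constant $C_0$ such that, if $e^{-K}\le\|a\|_{1/4}\le\|a\|_R\le e^K$, then
\[
\frac1h\int_{r_1}^{r_2}\max_{|\zeta|=t}\log\frac{e^K}{|a(\zeta)|}\,dt\le\frac{C_0K}{h^2}.
\]
\end{lemma}

\begin{proof}
The function $\psi=\log(e^K/|a|)$ is nonnegative on $\D(0,R)$, and $\psi(\zeta_0)\le2K$ for some $|\zeta_0|\le1/4$. By the Poisson--Jensen formula, $\psi$ is the sum of a nonnegative harmonic function and of the Green functions
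\[
G_\omega(\zeta)=\log\Big|\frac{R^2-\bar\omega\zeta}{R(\zeta-\omega)}\Big|\ge0
\]
over the zeros $\omega$ of $a$ in $\D(0,R)$. It suffices to show that, for each summand $f$, the average of $\max_{|\zeta|=t}f$ over $t\in[r_1,r_2]$ is $O(h^{-2}f(\zeta_0))$.

If $f$ is harmonic on $\D(0,r_3)$, Harnack's inequality gives $f(\zeta)\le(2/h)f(0)\le(6/h)f(\zeta_0)$ for $|\zeta|\le r_2$.

Otherwise $f=G_\omega$ with $|\omega|<r_3$. On $|\zeta|=t$ we have $G_\omega(\zeta)\le\log\big(2/|t-|\omega||\big)$, whose average over $t$ is at most $1+\log(4/h)\le4/h$. On the other hand,
\[
2G_\omega(\zeta_0)\ge1-e^{-2G_\omega(\zeta_0)}=\frac{(R^2-|\zeta_0|^2)(R^2-|\omega|^2)}{|R^2-\bar\omega\zeta_0|^2}=\Omega(h).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:eliminate}
For every $m\ge1$ there is a constant $A_m$ with the following property. Suppose that $\sum_{i=1}^ma_ie^{g_i}=0$ and that, for all $i$,
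\[
|g_i(0)|\le K,\qquad\|g_i\|_R\le e^K,\qquad e^{-K}\le\|a_i\|_{1/4}\le\|a_i\|_R\le e^K .
\]
Then $\|g_i-g_j\|_r\le K(R-r)^{-A_m}$ for some $i\ne j$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ the hypotheses cannot hold. For $m\ge2$ and $2\le i\le m$, put
\[
\tilde a_i=a_1a_i'-a_1'a_i+a_1a_i(g_i-g_1)' .
\]
The Wronskian of $a_1e^{g_1}$ and $a_ie^{g_i}$ is $\tilde a_ie^{g_1+g_i}$, so $\sum_{i\ge2}\tilde a_ie^{g_i}=0$. Cauchy's estimate gives $\|\tilde a_i\|_{r_3}\le4e^{3K}/h\le e^{5K/h}$.

Let $K'=C_1K/h^3$, where $C_1\ge5$ is an absolute constant chosen below. If $\|\tilde a_i\|_{1/4}\ge e^{-K'}$ for all $i\ge2$, apply the induction hypothesis with $r_3$ and $K'$ in place of $R$ and $K$.

Otherwise $\|\tilde a_i\|_{1/4}<e^{-K'}$ for some $i\ge2$. Since $\log(r_3/r_2)/\log(4r_3)\ge h/2$, Hadamard's three circles theorem gives
\[
\log\|\tilde a_i\|_{r_2}\le-\frac{K'h}2+\frac{5K}h .
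\]
Put $M=2C_0K/h^2$. We choose $C_1$ large enough that the right side is at most $-M$. By Lemma~\ref{lem:minmod}, there is $t\in[r_1,r_2]$ such that
\[
\log\frac{e^K}{|a_1|}+\log\frac{e^K}{|a_i|}\le M\qquad\text{on }|\zeta|=t .
\]
Both summands are nonnegative. So on this circle $|a_1a_i|\ge e^{-M}$ and $\big|\log|a_i/a_1|\big|\le M$.

Let $g=g_i-g_1$. The logarithmic derivative of $(a_i/a_1)e^g$ is $\tilde a_i/(a_1a_i)$, which has modulus at most $1$ on the circle. Hence $\log|a_i/a_1|+\Real g$ varies by at most $\pi$ there, and $\Real g$ varies by at most $\pi+2M$. The mean of $\Real g$ on the circle is $\Real g(0)$. The Borel--Carath\'eodory inequality now gives
\[
\|g\|_r\le|g(0)|+\frac{2(\pi+2M)}h=O(K/h^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schottky}]
Put $c_0=-1$ and $g_0=0$, so that $\sum_{i=0}^mc_ie^{g_i}=0$. Every nonempty proper subsum has modulus at least $e^{-L}$ at the origin, because either it or the complementary subsum consists of terms that are at least $e^{-L}$ there.

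Let $T(r)=\max_i\|g_i\|_r$. We claim that there is $A=A(m)$ with
\begin{equation}\label{eq:growth}
T(r)\le\big(L+\log(1+T(R))\big)(R-r)^{-A}\qquad\text{for all }1/2\le r<R<1 .
\end{equation}
Let $R=R_0>R_1>\dots>R_m=r$ be equally spaced, and put $K_0=L+\log(1+T(R))$. For $s=0,\dots,m$ we construct a partition of $\{0,\dots,m\}$ into $m+1-s$ classes, and a number $K_s$ with $K_0\le K_s\le K_0(R-r)^{-O_m(1)}$. They will satisfy $\|g_i-g_j\|_{R_s}\le K_s$ whenever $i$ and $j$ lie in the same class. For $s=0$, take singletons.

Given the partition for some $s<m$, choose a representative $i(I)$ of each class $I$ and put
\[
a_I=\sum_{i\in I}c_ie^{g_i-g_{i(I)}} .
\]
Then $\sum_Ia_Ie^{g_{i(I)}}=0$ and $\|a_I\|_{R_s}\le(m+1)e^{L+K_s}$. The observation on subsums gives $|a_I(0)|\ge e^{-L}$. So Lemma~\ref{lem:eliminate} applies with radii $R_{s+1}<R_s$ and $K=(m+2)K_s$. It gives two classes whose representatives differ by at most $K_s(R-r)^{-O_m(1)}$ on $|\zeta|\le R_{s+1}$. Merge these classes, and let $K_{s+1}$ be this bound plus $2K_s$. After $m$ steps there is a single class. Since $g_0=0$, this proves \eqref{eq:growth}.

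For $\eps\in(0,1]$ we have $\log(1+T)\le\eps T+1/\eps$. Taking $\eps=(R-r)^A/2$ in \eqref{eq:growth} gives
\[
T(r)\le\tfrac12T(R)+3L(R-r)^{-2A}.
\]
We may assume $\rho\ge1/2$. Choose $\kappa\in(0,1)$ with $\kappa^{2A}=2/3$, and iterate the last inequality along the radii $\rho_k=\rho+\frac{1-\rho}2(1-\kappa^k)$. This gives
\[
T(\rho)\le2^{-k}\,T\Big(\frac{1+\rho}2\Big)+O_{m,\rho}(L)\sum_{l<k}(3/4)^l .
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
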